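\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\uqg}{U_q(\mathfrak{g})}
\newcommand{\uqdg}{U_q(\mathfrak{d}(\mathfrak{g}))}
\newcommand{\cqg}{\C_q[G]}
\newcommand{\cqdg}{\C_q[D(G)]}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Iwasawa decomposition for double quantum groups]{A short proof of the Iwasawa decomposition for double quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodges showed that the double quantum group $\cqdg=\cqg\bowtie\cqg$ embeds in $\cqg\otimes\uqg^{\cop}$, and that an Ore localization of the image is the ring of invariants of a finite group. We deduce both statements from three entries of the matrix $R_{21}R$, for every connected semisimple $G$ and every $q$ that is not a root of unity. The same calculation gives the factorizability of $\cqg$, the nondegeneracy of the pairing between $\cqdg$ and its FRT dual, and Kr\"ahmer's decomposition of that dual. We also give a direct proof that $\cqdg$ is noetherian.
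\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple group and let $q\in\C^*$ not be a root of unity. The \emph{double quantum group} $\cqdg=\cqg\bowtie\cqg$ is built from two copies of the standard quantum group, which commute according to the braiding. For $G=SL(2)$ it underlies the quantum Lorentz group of Podle\'s and Woronowicz \cite{PW}. It has Hopf algebra maps $m$ onto $\cqg$ and $\theta$ onto $\uqg^{\cop}$, and these combine to an algebra map
$$\xi=(m\otimes\theta)\Delta:\cqdg\to\cqg\otimes\uqg^{\cop}.$$

We give short proofs of the following results of Hodges \cite{Ho}. The first is his Iwasawa decomposition, which is our main subject.
\begin{enumerate}
\item The map $\xi$ is injective. The elements $1\otimes k_{-2\lambda}$, for $\lambda$ dominant, form an Ore set in its image, and the localization is $(\cqg\otimes\uqg^{\cop})^\Gamma$, where $\Gamma$ is the $2$-torsion subgroup of a maximal torus (Theorem \ref{main}).
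\item The pairing of $\cqdg$ with its FRT dual $\uqdg$ is nondegenerate, and $\cqdg$ is a restricted dual of $\uqdg$ (Corollary \ref{pairing}).
\item The ring $\cqdg$ is left and right noetherian (Theorem \ref{noeth}).
\end{enumerate}
Hodges also records an equivalence between the comodule categories of $\cqdg$ and $\C_q[G\times G]$. That is an instance of a general fact about cocycle twists, and we neither use nor reprove it.

A change of variables turns $\xi$ into $\id\otimes Q$, where $Q:\cqg\to\uqg$ is the map given by $R_{21}R$. The main point is that the kernel of $Q$ needs no separate study. By a formal symmetry, $Q$ is injective as soon as its image $F$ separates the elements of $\cqg$. Now $F$ is an algebra, and three matrix entries at the top of a simple module show that it contains $k_{-2\lambda}$ for $\lambda$ dominant, together with $e_ik_{-4\rho}$ and $f_ik_ik_{-4\rho}$. On any module under consideration these elements generate the same operators as $\uqg$, which gives injectivity. With the $k_{-2\lambda}$ inverted they generate $\uqg^\Gamma$, which gives the localization.

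In \cite{Ho} the two halves of (1) have separate proofs. Injectivity is deduced from (2), which is proved by classifying the simple comodules of the double and showing that they remain simple over $\uqdg$. The localization is computed using the triangular decomposition of $\cqg$ \cite[9.2.2]{Jo}. Another route goes through factorizability. The map $Q$ and its relation to doubles go back to Reshetikhin and Semenov-Tian-Shansky \cite{RS} and Majid \cite[Chapter 7]{Ma}, and a dual form of our change of variables is used by Voigt and Yuncken \cite{VY}. On that route the work lies in the theorem that $Q$ is an isomorphism onto the ad-finite part of $\uqg$. Its proofs rest on results of Joseph and Letzter \cite{JL1,JL2} or on the ad-invariant Killing form of $\uqg$; see \cite{Ca,BS,VY} and, for a recent account, \cite[Appendix A]{BFR}. The dual decomposition of $\uqdg$, conjectured in \cite{Ho}, was proved by Kr\"ahmer \cite{Kr} by comparing leading terms in a PBW basis.

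None of these results is needed below. We use only the construction of the braiding and of the maps in the statement, and basic facts on highest weight modules. The individual devices are not new. The formal properties of $Q$ are standard, the three kinds of elements are familiar from the work of Joseph and Letzter, and both the computation of $1\otimes k_{-2\lambda}$ and a separation of weights occur in \cite{Ho}. Our contribution is the observation that these three matrix entries suffice for the whole theorem, injectivity included.

All Hopf algebras are over $\C$. We write $\Delta(a)=\sum a_1\otimes a_2$, and $S$ denotes the antipode.

\section{Doubles of braided Hopf algebras}

A \emph{braiding} on a Hopf algebra $A$ is a convolution invertible bilinear form $\beta$ such that $\beta(ab,c)=\sum\beta(a,c_1)\beta(b,c_2)$, $\beta(a,bc)=\sum\beta(a_1,c)\beta(a_2,b)$ and
\begin{equation}\label{braid}
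\sum\beta(a_1,b_1)\,a_2b_2=\sum b_1a_1\,\beta(a_2,b_2).
\end{equation}
In this situation $S$ is bijective, $\beta^{-1}(a,b)=\beta(Sa,b)$ and $\beta(Sa,Sb)=\beta(a,b)$. The formulas $l^+(a)=\beta(a,-)$ and $l^-(a)=\beta^{-1}(-,a)$ define Hopf algebra maps $A\to(A^\circ)^{\cop}$; see \cite[\S10.1]{KS}. Note that $l^-(Sa)=\beta(-,a)$.

The double $D=A\bowtie A$ has underlying coalgebra $A\otimes A$. Put $a^+=a\otimes1$ and $a^-=1\otimes a$. The maps $a\mapsto a^\pm$ are Hopf algebra embeddings, $a\otimes b=a^+b^-$, and
\begin{equation}\label{cross}
\sum\beta(a_1,b_1)\,a_2^+b_2^-=\sum b_1^-a_1^+\,\beta(a_2,b_2).
\end{equation}
As $\beta$ is invertible, the products $b^-a^+$ also span $D$. By \cite[3.1, 3.2]{DT} there are Hopf algebra maps $m:D\to A$ and $\theta:D\to(A^\circ)^{\cop}$ with $m(a^\pm)=a$ and $\theta(a^\pm)=l^\pm(a)$. The image $U=U(A)$ of $\theta$ is the \emph{FRT dual} of $A$. The algebra map $\xi=(m\otimes\theta)\Delta:D\to A\otimes U$ is thus given by
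$$\xi(a^\pm)=\sum a_1\otimes l^\pm(a_2).$$

\begin{defn}
Define linear maps $Q:A\to U$ and $\Psi:A\otimes U\to A\otimes U$ by
$$Q(c)=\sum l^-(Sc_1)\,l^+(c_2),\qquad \Psi(b\otimes u)=\xi(b^-)(1\otimes u),$$
and put $F=Q(A)$. We call $F$ \emph{dense} if $\pr{F}{a}=0$ implies $a=0$ for $a\in A$.
\end{defn}

The map $\Psi$ is bijective, with inverse $b\otimes u\mapsto\sum b_1\otimes l^-(Sb_2)u$.

\begin{lem}\label{formal}
The space $F$ is a subalgebra of $U$, and $\xi(D)=\Psi(A\otimes F)$. If $F$ is dense, then $Q$ and $\xi$ are injective.
\end{lem}

\begin{proof}
Define $\Phi:A\otimes A\to D$ by $\Phi(b\otimes c)=\sum b^-(Sc_1)^-c_2^+$. It is surjective, because $b^-a^+=\sum\Phi(ba_1\otimes a_2)$. We have
$$\sum\xi\bigl((Sc_1)^-c_2^+\bigr)=\sum S(c_2)c_3\otimes l^-(Sc_1)l^+(c_4)=1\otimes Q(c),$$
and therefore
\begin{equation}\label{factor}
\xi\circ\Phi=\Psi\circ(\id\otimes Q).
\end{equation}
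This gives $\xi(D)=\Psi(A\otimes F)$. The bijection $\Psi$ fixes $1\otimes U$ pointwise, so $1\otimes F=\xi(D)\cap(1\otimes U)$, which is a subalgebra.

Since $\beta(Sa,Sb)=\beta(a,b)$, for all $c,d\in A$ we have
$$\pr{Q(c)}{d}=\sum\beta(d_1,c_1)\beta(c_2,d_2)=\pr{Q(Sd)}{Sc}.$$
Hence $Q(c)=0$ implies $\pr{F}{Sc}=0$. So if $F$ is dense, $Q$ is injective. Then $\xi\circ\Phi$ is injective by \eqref{factor}, and so is $\xi$ because $\Phi$ is surjective.
\end{proof}

The rest of this section concerns the dual of $D$ and is not needed for Theorem \ref{main}. The double has the braiding $\gamma(x,y)=\pr{\theta(x)}{m(y)}$, and $U(D)$ denotes its FRT dual for this braiding, as in \cite[\S2]{Ho}. Explicitly, $U(D)\subset D^*$ is the span of the convolution products $\gamma(x,-)\gamma(-,y)$. Pair $U\otimes A$ with $A\otimes U$ factor by factor, and let $\zeta:U\otimes A\to D^*$ be the transpose of $\xi$.

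\begin{cor}\label{dual}
If $F$ is dense, then the pairing of $U(D)$ with $D$ is nondegenerate and $\zeta$ is a bijection of $U\otimes A$ onto $U(D)$.
\end{cor}

\begin{proof}
By the definitions, $\gamma(x,-)\gamma(-,y)=\zeta(\theta(x)\otimes m(y))$, so $U(D)$ is the image of $\zeta$. As $F\subset U\subset A^*$, the pairing of $U$ with $A$ is nondegenerate. Hence so is that of $U\otimes A$ with $A\otimes U$, and $U(D)^\perp=\ker\xi=0$.

Suppose that $\zeta(t)=0$, and fix $b\in A$. The functional
$$u\mapsto\pr{t}{\Psi(b\otimes u)}=\sum\pr{t}{b_1\otimes l^-(b_2)u}$$
on $U$ is evaluation at an element of $A$. It vanishes on $F$ by Lemma \ref{formal}, so it is zero. Thus $t$ annihilates $\Psi(A\otimes U)=A\otimes U$, and $t=0$.
\end{proof}

\section{Double quantum groups and the Iwasawa map}

We first recall the standard quantum group, with the conventions of \cite{Ho}. Let $H$ be a maximal torus of $G$, with character lattice $\bL$, simple roots $\alpha_i$ and set of dominant characters $\bL^+$. The invariant form $(-,-)$ is rational on $\bL$. Let $\delta=2\rho\in\bL^+$ be the sum of the positive roots. Rational powers of $q$ are defined by a fixed logarithm, so $q^r\ne1$ for rational $r\neq0$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

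The algebra $\uqg$ is generated by the $e_i$, the $f_i$ and the group algebra $\C[k_\lambda:\lambda\in\bL]$. With $k_i=k_{\alpha_i}$, the relations are the quantum Serre relations and
$$k_\lambda e_i=q^{(\lambda,\alpha_i)}e_ik_\lambda,\qquad k_\lambda f_i=q^{-(\lambda,\alpha_i)}f_ik_\lambda,\qquad [e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.$$
The $k_\lambda$ are grouplike, $\Delta e_i=e_i\otimes1+k_i\otimes e_i$ and $\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$. Let $\mathcal C_q$ consist of the finite direct sums of the simple modules $L(\lambda)$, $\lambda\in\bL^+$. On a vector of weight $\mu$, $k_\lambda$ acts by $q^{(\lambda,\mu)}$. The Hopf algebra $A=\cqg$ consists of the matrix coefficients $c_{g,v}:u\mapsto g(uv)$, where $v\in M$, $g\in M^*$ and $M\in\mathcal C_q$. We put $D=\cqdg=A\bowtie A$.

The braiding is defined by the Rosso form, which pairs the subalgebra generated by the $e_i$ with the one generated by the $f_i$. Take dual bases $\{x_s\}$ and $\{y_s\}$ of these subalgebras, with $x_s$ of weight $\eta_s$ and $y_s$ of weight $-\eta_s$. For $v,v'$ of weights $\mu,\mu'$, the braiding is the finite sum
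\begin{equation}\label{R}
\beta(c_{g,v},c_{g',v'})=q^{-(\mu,\mu')}\sum_s g(x_sv)\,g'(y_sv').
\end{equation}
This is the usual $R$-matrix \cite[Chapters 6 and 7]{Ja}. We need only its first terms. There is one index with $\eta_s=0$, for which we take $x_s=y_s=1$. There is one with $\eta_s=\alpha_i$, for which $x_s$ and $y_s$ are nonzero multiples of $e_i$ and $f_i$.

To regard $\theta$ as a map to $\uqg^{\cop}$, one identifies $\uqg$ with $U=U(A)$ through its pairing with $A$ \cite[Proposition 2]{Kr}. For $v$ of weight $\mu$, \eqref{R} then says that
\begin{equation}\label{l}
l^+(c_{g,v})=\sum_s g(x_sv)\,y_sk_{-\mu},\qquad l^-(Sc_{g,v})=\sum_r g(y_rv)\,x_rk_{-\mu}.
\end{equation}

\begin{lem}\label{three}
The algebra $F$ contains $k_{-2\lambda}$ for all $\lambda\in\bL^+$, and it contains $e_ik_{-2\delta}$ and $f_ik_ik_{-2\delta}$ for all $i$. Consequently $F$ is dense.
\end{lem}

\begin{proof}
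For $v$ of weight $\mu$, \eqref{l} gives
$$Q(c_{g,v})=\sum_s l^-(Sc_{g,x_sv})\,y_sk_{-\mu}=\sum_{r,s}g(y_rx_sv)\;x_r\,k_{-\mu-\eta_s}\,y_s\,k_{-\mu}.$$
Let $v$ be a highest weight vector of $L(\lambda)$, and let $g$ be the functional which is $1$ on $v$ and zero on the other weight spaces. Only the term $\eta_r=\eta_s=0$ survives, so $Q(c_{g,v})=k_{-2\lambda}$.

Now take $\lambda=\delta$. The vector $v'=f_iv$ spans its weight space, and $e_iv'=(q_i+q_i^{-1})v\ne0$. Let $g'$ be $1$ on $v'$ and zero on the other weight spaces. In $Q(c_{g',v})$ only the term $(\eta_r,\eta_s)=(\alpha_i,0)$ survives, and in $Q(c_{g,v'})$ only the term $(\eta_r,\eta_s)=(0,\alpha_i)$. Hence
$$Q(c_{g',v})\in\C^*e_ik_{-2\delta},\qquad Q(c_{g,v'})\in\C^*k_{-\delta}f_ik_{\alpha_i-\delta}=\C^*f_ik_ik_{-2\delta}.$$

For density, let $M\in\mathcal C_q$. The image $E$ of $F$ in $\operatorname{End}M$ is a subalgebra by Lemma \ref{formal}. The diagonal operators $k_{-2\lambda}$, $\lambda\in\bL^+$, separate the weights of $M$, since $\bL^+$ spans $\bL$ and $q$ is not a root of unity. So $E$ contains the projections onto the weight spaces. It therefore contains the action of every $k_\mu$, and then that of every $e_i$ and $f_i$. Thus $F$ and $U$ have the same image in $\operatorname{End}M$, and a matrix coefficient of $M$ which vanishes on $F$ is zero.
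\end{proof}

Let $\Gamma=\{h\in H:h^2=1\}=\operatorname{Hom}(\bL,\pm1)$. An element $h\in\Gamma$ defines a character of $A$ and a character of $U$, each equal to its own convolution inverse:
$$h(c_{g,v})=\mu(h)g(v)\quad(v\text{ of weight }\mu),\qquad h(k_\lambda)=\lambda(h),\quad h(e_i)=h(f_i)=0.$$
The group $\Gamma$ acts on $A$ by right translation, $h\cdot a=(\id\otimes h)\Delta a$, and on $U^{\cop}$ by left translation, $h\cdot u=(h^{-1}\otimes\id)\Delta^{\cop}u$. The second action fixes $e_i$ and $f_ik_i$ and multiplies $k_\lambda$ by $\lambda(h)$. We give $A\otimes U$ the diagonal action.

\begin{thm}[Iwasawa decomposition]\label{main}
The map $\xi:\cqdg\to\cqg\otimes\uqg^{\cop}$ is injective. Its image contains $\mathcal S=\{1\otimes k_{-2\lambda}:\lambda\in\bL^+\}$ as a left and right Ore set, and $\xi$ induces an isomorphism of algebras
$$\cqdg_{\mathcal S}\cong(\cqg\otimes\uqg^{\cop})^\Gamma.$$
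\end{thm}

\begin{proof}
Lemmas \ref{formal} and \ref{three} show that $\xi$ is injective and that $\mathcal S\subset1\otimes F\subset\xi(D)$.

Put $B=(A\otimes U)^\Gamma$. By \eqref{l} we have $h\circ l^\pm=h$ for $h\in\Gamma$, so
$$h\cdot\xi(a^\pm)=\sum a_1h(a_2)\otimes h^{-1}(a_3)l^\pm(a_4)=\xi(a^\pm).$$
Hence $\xi(D)\subset B$. It also follows that $h\cdot\Psi(b\otimes u)=\Psi(b\otimes h\cdot u)$, and so $B=\Psi(A\otimes U^\Gamma)$.

The algebra $U$ is spanned by the elements $wk_\mu$, where $w$ is a word in the $e_i$ and the $f_ik_i$, and $h$ multiplies $wk_\mu$ by $\mu(h)$. So $U^\Gamma$ is spanned by the $wk_{2\nu}$ with $\nu\in\bL$. Let $z=k_{-2\delta}$. It commutes with each letter up to a nonzero scalar, so Lemma \ref{three} gives $wz^n\in F$ when $w$ has length $n$. For large $N$ the weight $N\delta-\nu$ is dominant, and then
$$wk_{2\nu}z^{n+N}=(wz^n)\,k_{-2(N\delta-\nu)}\in F.$$
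Since $\Psi(b\otimes u)(1\otimes z)=\Psi(b\otimes uz)$, each $x\in B$ satisfies $x(1\otimes z)^N\in\xi(D)$ for large $N$. Conjugation by $1\otimes z$ is diagonalizable on $A\otimes U$ and preserves $B$. Splitting $x$ into eigenvectors, we see that also $(1\otimes z)^Nx\in\xi(D)$ for large $N$.

Thus $\mathcal S$ is a multiplicative set of units of $B$, and every element of $B$ is both a right and a left fraction with numerator in $\xi(D)$ and denominator in $\mathcal S$. Applied to $\sigma^{-1}y$ and $y\sigma^{-1}$, for $\sigma\in\mathcal S$ and $y\in\xi(D)$, this gives the two Ore conditions. It also shows that $B=\xi(D)_{\mathcal S}$.
\end{proof}

The proof shows that it is enough to invert the single element $1\otimes k_{-4\rho}$. Along the way we have proved that $Q$ is injective, that is, that $\cqg$ is factorizable. We also recover the theorems of Hodges and Kr\"ahmer on $\uqdg=U(D)$.

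\begin{cor}\label{pairing}
The pairing of $\uqdg$ with $\cqdg$ is nondegenerate, and $\zeta:\uqg\otimes\cqg\to\uqdg$ is bijective. The finite dimensional right $\cqdg$-comodules form a full subcategory of the left $\uqdg$-modules, closed under submodules, and the corresponding restricted dual of $\uqdg$ is $\cqdg$.
\end{cor}

\begin{proof}
The first sentence follows from Corollary \ref{dual} and Lemma \ref{three}. Since $U(D)$ separates the elements of $D$, a $U(D)$-stable subspace of a comodule is a subcomodule, and a $U(D)$-linear map of comodules is colinear. Finally, $D$ embeds in $U(D)^*$ and, like any coalgebra, is spanned by the matrix coefficients of its finite dimensional comodules.
\end{proof}

\section{Noetherianity}

Hodges derives the next theorem from a criterion of Brown and Goodearl \cite{BG}, by constructing flags invariant under the braiding of $D$. The idea behind that criterion is that a triangular $R$-matrix makes the generators skew-commute modulo lower terms. We apply this idea directly, with an explicit degree function.

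\begin{thm}\label{noeth}
The ring $\cqdg$ is left and right noetherian.
\end{thm}

\begin{proof}
The monoid $\bL^+$ is finitely generated, and $L(\lambda+\mu)$ is a summand of $L(\lambda)\otimes L(\mu)$. So $A$ is generated by the coefficients $t_{ij}=c_{v_i^*,v_j}$ of one module, with a basis of vectors $v_i$ of weights $\mu_i$, and $D$ is generated by the $t_{ij}^\pm$. Choose an additive map $\bL\to\mathbb Z$ which is positive on the simple roots, and let $n_i$ be its value on $\mu_i$. By \eqref{R}, $\beta(t_{ii},t_{kk})\ne0$, and every other $\beta(t_{ij},t_{kl})$ vanishes unless $n_i-n_j=n_l-n_k>0$.

Assign to the indexed generators the integers
$$p(t_{ij}^+)=n_i-n_j,\qquad p(t_{ij}^-)=n_i-n_j+N,\qquad \deg t=C-p(t)^2.$$
Here $N$ is so large that every $p(t^-_{kl})$ exceeds every $p(t^+_{ij})$, and $C$ is so large that all degrees are positive. Filter $D$ by the spans of the words of total degree at most $d$, for $d\ge0$.

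Take two generators $a=t_{ij}^\sigma$ and $b=t_{kl}^\tau$, named so that $p(a)\le p(b)$. Then $(\sigma,\tau)\ne(-,+)$, so \eqref{braid} or \eqref{cross} gives
$$\sum_{r,s}\beta(t_{ir},t_{ks})\,t_{rj}^\sigma t_{sl}^\tau=\sum_{r,s}t_{ks}^\tau t_{ir}^\sigma\,\beta(t_{rj},t_{sl}).$$
The term $(r,s)=(i,k)$ on the left is a nonzero multiple of $ab$, and the term $(r,s)=(j,l)$ on the right is a nonzero multiple of $ba$. In every other term with nonzero coefficient, the two generators have $p$-values $p(a)-n$ and $p(b)+n$ for some $n>0$. The degree of such a term is
$$\deg a+\deg b-2n\bigl(p(b)-p(a)\bigr)-2n^2<\deg a+\deg b.$$
So $\operatorname{gr}D$ has finitely many generators which commute up to nonzero scalars. It is thus a quotient of an iterated skew polynomial ring. Hence $\operatorname{gr}D$, and therefore $D$, is left and right noetherian \cite[1.2.9, 1.6.9]{MR}.
\end{proof}

\end{document}
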